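# Azimuthal instability before the supratransmission turning point in a boundary-driven two-dimensional nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the nonlinear Schrödinger equation outside a hole of radius $R$, driven on the rim with a band-gap frequency $\Omega$ and azimuthal charge $m$. Kusdiantara and Susanto identified the critical drive with the turning point $F_c$ of the evanescent branch, which they computed numerically and approximated variationally. We derive an exact min–max formula for the drive $F_*$ at which this branch first loses stability, and we prove that $F_*$ can be strictly smaller than $F_c$. In a cubic medium, $F_*=F_c$ if $\Omega R^2\ge5m^2$. In contrast, $F_*<F_c$ if $|m|\ge3$ and $\sqrt\Omega R\le(|m|-1)/4$, and also for $|m|=1,2$ if the hole is small. For a fixed hole and large charge, every wave with drive in $[0.92F_c,F_c)$ is unstable. The ratio $F_*/F_c$ tends to zero for unit charge as the hole shrinks, and in saturable media as the charge grows. All results are analytical.

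## I. Introduction

A nonlinear medium driven at a frequency in its band gap starts to transmit energy once the drive is strong enough. This is nonlinear supratransmission [1,2]. It has been traced to an instability of the evanescent wave attached to the boundary [3]. In standard one-dimensional models, that wave stays stable until it disappears at a turning point [4,5]. An earlier loss of stability has been found numerically in flat-band lattices [6].

Kusdiantara and Susanto [7] introduced a two-dimensional version, in which the nonlinear Schrödinger (NLS) equation is driven with angular momentum on the rim of a hole. Their critical amplitude is the first turning point of the radial standing-wave branch. In the cubic case their variational ansatz estimates it by

$$
A=\sqrt{\Omega+m^2/R^2}. \tag{1}
$$

Above this threshold they observed rings which, for nonzero charge, break into localized "pearls".

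Here we determine exactly where the evanescent wave first becomes unstable, with all azimuthal modes included. When the hole is small relative to the charge, this happens before the turning point. The instability couples the drive to two sidebands of charges $m\pm q$. For large $m$ we show that one of them lies in the allowed band.

Several ingredients are known. Negative-energy eigenvalues embedded in the continuous spectrum become unstable under a Fermi golden rule hypothesis [8,9]. A related mechanism has been proposed for multiply charged vortices in condensates [10]. Pontryagin's theorem was used to count NLS eigenvalues in [11], reductions to finitely many azimuthal modes appear in [12], and large-charge limits of free vortices were studied in [13]. In the driven problem, positivity lets us verify the golden rule condition, so no genericity assumption is needed.

Section II sets up the model. Section III states the results and proves the threshold formula. Section IV compares the two thresholds, and Sec. V gives the consequences for the nonlinear evolution. Section VI concludes. The Appendix contains one explicit estimate.

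## II. Mathematical model and the turning point

We consider

$$
iu_t=\Delta u+N(|u|^2)u\quad(r>R),\qquad u|_{r=R}=Fe^{im\theta-i\Omega t}, \tag{2}
$$

with $\Omega>0$. By reflection we may take $m\ge0$. As in [7], the response is cubic, cubic–quintic or saturable:

$$
N(I)=2I,\qquad N(I)=2I-sI^2,\qquad N(I)=\frac{2I}{1+sI/2},\qquad s>0 .
$$

Let $h_\ell=-\partial_r^2-r^{-1}\partial_r+\ell^2/r^2$. Operators act in $L^2((R,\infty),r\,dr)$ with a Dirichlet condition at $R$. We write $B[f]$ for the quadratic form of $B$.

A standing wave $U(r)e^{im\theta-i\Omega t}$ satisfies

$$
(h_m+\Omega)U=N(U^2)U,\qquad U(R)=F. \tag{3}
$$

Put

$$
Q=U^2N'(U^2),\qquad W=N(U^2)+Q,\qquad L_\pm=h_m+\Omega-W\mp Q .
$$

The implicit function theorem gives a smooth curve of real $H^2$ solutions starting from $U=0$ at $F=0$. The *lower branch* is its maximal part $0\le F<F_c$ on which $L_+$ is strictly positive. Thus $F_c$ is the first turning point, called $F_{0C}$ in [7], when such a point exists. We allow $F_c=\infty$. In the cubic–quintic case we replace $F_c$ by $\min(F_c,s^{-1/2})$, so as to stay in the range where $N'>0$.

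The profiles and their derivatives decay exponentially, uniformly on compact subsets of $[0,F_c)$.

## III. Analysis of radially localized solutions

### A. Spectral problem

Perturb $U$ by $a(r)e^{iq\theta+\lambda t}+b^*(r)e^{-iq\theta+\lambda^*t}$, and set $\lambda=i\nu$ and $\psi=(a,b)$. Linearization gives

$$
\mathcal H_q\psi=\nu J\psi,\qquad \mathcal H_q=D_q-P, \tag{4}
$$

where

$$
D_q=\begin{pmatrix}h_{m+q}+\Omega&0\\0&h_{m-q}+\Omega\end{pmatrix},\quad
P=\begin{pmatrix}W&Q\\Q&W\end{pmatrix},\quad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

Exchanging $a$ and $b$ shows that $q\ge0$ suffices. Since $P$ is relatively compact, the essential spectrum consists of the real $\nu$ with $|\nu|\ge\Omega$. The remaining spectrum consists of isolated eigenvalues.

We call the wave *unstable* if (4) has a nonreal eigenvalue for some $q$, and *stable* otherwise. Nonreal eigenvalues come in conjugate pairs, so instability gives $\operatorname{Re}\lambda>0$. The sideband $a$ has frequency $\Omega-\operatorname{Re}\nu$, which lies in the allowed band when $\operatorname{Re}\nu>\Omega$.

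### B. Bifurcation and stability results

Define

$$
\mathcal M(F)=\max_{1\le q\le 2m-1}\ \min_{0\le\nu\le\Omega}\ \sup_{0\ne\psi\in H_0^1}\frac{P[\psi]}{(D_q-\nu J)[\psi]}, \tag{5}
$$

with $\mathcal M=0$ for $m=0$. Set

$$
F_*=\inf\{F<F_c:\mathcal M(F)>1\},
$$

and $F_*=F_c$ if this set is empty. Only self-adjoint problems enter (5).

**Theorem 1.** For each of the three nonlinearities, the following hold on the lower branch.

(a) The wave is stable whenever $\mathcal M(F)\le1$.

(b) If $F_*<F_c$, there is $\eta>0$ such that, for $|F-F_*|<\eta$, the wave is unstable if and only if $\mathcal M(F)>1$. Hence $F_*$ is exactly the infimum of the unstable amplitudes.

(c) If $F_*<F_c$ in the cubic model, every $F\in(F_*,F_*+\eta)$ is unstable for small $\eta>0$. The same holds in the cubic–quintic model if $sF_*^2<3/5$, and in the saturable model if $sF_*^2<6$.

**Theorem 2.** Consider the cubic model, and let $\varepsilon=\Omega R^2$.

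(a) If $\varepsilon\ge5m^2$, then $F_*=F_c$.

(b) If $m\ge3$ and $\varepsilon\le(m-1)^2/16$, then $F_*<F_c$.

(c) If $m=1$ or $2$, then $F_*<F_c$ for all sufficiently small $\varepsilon$. For $m=1$, $F_*/F_c=O(|\ln\varepsilon|^{-1/2})$ as $\varepsilon\to0$.

For fixed parameters in (b) or (c), the inequality $F_*<F_c$ persists in the other two models for small $s>0$.

Part (b) includes $\Omega=1$, $R=0.5$ and $m=3,5$. These are two of the branches computed in Fig. 2(a) of [7].

**Theorem 3.** In the cubic model, $F_c/A\to1$ as $m\to\infty$, uniformly for $\varepsilon\le m^2/4$. Moreover, there are $m_0,\delta_0,c>0$ such that, for $m\ge m_0$, problem (4) has a nonreal eigenvalue with $\operatorname{Re}\nu>\Omega$ for some $q$ in each of the following cases:

(a) $\varepsilon\le\delta_0m^2$ and $0.92F_c\le F<F_c$;

(b) $\varepsilon\le m^2/4$ and $(1-c)F_c\le F<F_c$.

**Theorem 4.** In the saturable model, fix $R,\Omega,s>0$ with $s\Omega<2$. There are $c,C>0$ such that, for all large $m$,

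$$
F_*\le C^m,\qquad F_c\ge(cm)^{m/2}.
$$

Thus (1) is asymptotically correct for the cubic turning point. However, the turning point can exceed the stability threshold by an arbitrarily large factor.

### C. Nonlinear solutions

We use the maximum principle for $L_+>0$ in the following form. If $f$ decays, $L_+f\ge0$ on $(r_1,\infty)$ and $f(r_1)\ge0$, then $f>0$ on $(r_1,\infty)$ or $f\equiv0$ there. This follows by testing with the negative part of $f$ and applying the strong maximum principle.

**Lemma 1.** For $0<F<F_c$, $U$ is positive, increasing in $F$, and satisfies $U'<0$. In particular $N(U^2)>0$ and $Q>0$. If $m\ge1$, then $\rho=-rU'/U$ satisfies

$$
0<\rho\le m+\sqrt\Omega\,r,\qquad\text{and hence}\qquad U\ge F(R/r)^me^{-\sqrt\Omega r}. \tag{6}
$$

*Proof.* The function $\partial_FU$ is annihilated by $L_+$ and equals $1$ at $R$. It is therefore positive, and so is $U$.

Differentiating (3) gives $(L_++r^{-2})U'=2m^2U/r^3$. Suppose $U'(r_1)\ge0$. Let $f=\max(-U',0)$ on $[r_1,\infty)$ and $f=0$ elsewhere. Then $0\ne f\in H^1_0$ and $(L_++r^{-2})[f]\le0$, a contradiction.

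Finally, let $K=K_m(\sqrt\Omega r)$. By (3), $rK^2(U/K)'$ decreases to zero, so $U/K$ increases. Now use $-K_m'(z)/K_m(z)=m/z+K_{m-1}(z)/K_m(z)\le m/z+1$. ∎

We shall use the variables

$$
x=\ln(r/R),\qquad y=\Omega r^2=\varepsilon e^{2x},\qquad V=rU,\qquad \sigma=\rho-1=-\dot V/V,
$$

where a dot denotes $d/dx$. In the cubic case, (3) gives

$$
\dot\sigma=\rho^2-m^2-y+2V^2,\qquad \frac{d}{dx}(U^2\dot\sigma)=-U^2(2y+4\sigma V^2). \tag{7}
$$

The second identity says that $w=\sigma U=-(rU)'$ satisfies

$$
L_+w=2\Omega U. \tag{8}
$$

**Lemma 2.** Consider the cubic model with $m\ge1$.

(a) $F_c$ is finite. The profiles converge to a solution $U_c$ whose operator $L_+$ has a positive Dirichlet zero mode $\phi$.

(b) On the lower branch, $\sigma(x_1)\ge0$ implies $\sigma>0$ and $\dot\sigma>0$ for $x>x_1$.

(c) There is $F_1\in(0,F_c)$ at which $\sigma(0)=0$.

*Proof.* Part (a) is the usual minimal-branch argument (cf. [14]). Test (3) with the first Dirichlet eigenfunction $\chi>0$ of $h_m+\Omega$ on $(R,R+1)$, with eigenvalue $\Lambda$. This gives

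$$
R\chi'(R)F\le\int(\Lambda U-2U^3)\chi\,r\,dr,
$$

and the right side is bounded above independently of $U\ge0$. Hence $F_c<\infty$.

The monotone limit $U_c$ is a nonincreasing solution with $L_+\ge0$. Its value $l$ at infinity satisfies $\Omega l=2l^3$ and $\Omega\ge6l^2$, so $l=0$. Thus $U_c$ decays exponentially. By maximality of the branch, the lowest eigenvalue of its $L_+$ is zero.

Part (b) follows from (8), the maximum principle and the second identity in (7).

For (c), Green's formula at $F_c$ reads

$$
\int_R^\infty\phi\,L_+f\;r\,dr=-R\phi'(R)f(R). \tag{9}
$$

With (8) it gives $w(R)<0$ at $F_c$. As $F\to0$, $\sigma(0)$ tends to $m-1+\sqrt\varepsilon K_{m-1}(\sqrt\varepsilon)/K_m(\sqrt\varepsilon)>0$. Continuity gives $F_1$. ∎

**Lemma 3.** In the cubic model, let $F=F_1$, $n=m-1\ge1$ and $V_0=RF_1$. For $x\ge0$,

$$
\dot\sigma>g(\sigma):=n(n-1)+2\sigma-(1+1/n)\sigma^2,\qquad V_0^2>n^2+n/2. \tag{10}
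$$

If $n\ge2$, then also

$$
\sigma^2\le n^2+y-\tfrac23n^2V^2/V_0^2. \tag{11}
$$

*Proof.* Let $\gamma=2+1/n$. By (7),

$$
\Phi:=\dot\sigma-g(\sigma)=2V^2-y-\gamma(n^2-\sigma^2).
$$

The function $\sigma$ increases, and it is unbounded because $V$ decays exponentially in $r$. Hence $\Phi>0$ for large $x$. Since $g=n^2-\sigma^2-(n-\sigma)^2/n$, at any zero of $\Phi$ we have

$$
\dot\Phi=-2y\rho-2\gamma\sigma(n-\sigma)^2/n<0 .
$$

So $\Phi$ has no last zero, and $\Phi>0$ throughout. Evaluation at $x=0$ gives the bound on $V_0$.

Next let $\Gamma=n^2+y-\sigma^2-\frac23V^2$. Equation (7) yields

$$
\frac{d}{dx}(U^2\Gamma)=-U^2\left[2(\sigma-n)^2+\tfrac43(\sigma-1)V^2\right].
$$

Thus $\Gamma\ge0$ on the half-line where $\sigma\ge1$, and (11) holds there because $V_0>n$. Where $\sigma<1$, the right side of (11) is at least $n^2/3>1$, because $V\le V_0$. ∎

### D. Variational characterization of the threshold

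Call the mode $q$ *definite* if $\mathcal H_q-\nu J\ge0$ for some real $\nu$. The essential spectrum forces $|\nu|\le\Omega$.

One can always take $\nu\ge0$. To see this, write

$$
\mathcal H_q=\mathcal H_0+q^2r^{-2}+2mq\,r^{-2}J, \tag{12}
$$

and let $\psi^\sharp=(\min(|a|,|b|),\max(|a|,|b|))$. For $\nu<0$ we have $(\mathcal H_q-\nu J)[\psi^\sharp]\le\mathcal H_q[\psi]$. So nonnegativity at a negative $\nu$ implies nonnegativity at $\nu=0$.

The operator $\mathcal H_0$ is unitarily equivalent to $L_+\oplus L_-$, which is positive. Also $\mathcal H_q\ge\mathcal H_0$ for $q\ge2m$. Therefore $\mathcal M(F)\le1$ says exactly that all modes are definite. This holds for small $F$, and it is a closed condition in $F$ because $[0,\Omega]$ is compact.

**Lemma 4.** Let $0<F<F_c$.

(a) Suppose that $\nu_0\in(-\Omega,\Omega)$ is not an eigenvalue and that $\mathcal H_q-\nu_0J$ is not nonnegative. Then (4) has an eigenvector with $(\mathcal H_q-\nu_0J)[\psi]\le0$. If its eigenvalue is real, $\psi$ can be chosen real.

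(b) If $\mathcal H_q-\nu J\ge0$ and its form vanishes at a real $\psi\ne0$, then $a,b>0$ on $(R,\infty)$, up to a common sign.

(c) Let $(a,b)$ be an eigenvector with real eigenvalue $\nu>\Omega$. Let $\varphi$ solve

$$
(h_{m+q}+\Omega-\nu-W)\varphi=0,\qquad \varphi(R)=0,\quad\varphi'(R)=1.
$$

Then

$$
\int_R^\infty\varphi\,Qb\;r\,dr=0. \tag{13}
$$

*Proof.* (a) The form of $G=\mathcal H_q-\nu_0J$ makes $H_0^1$ a Pontryagin space of finite negative index $k\ge1$. The operator $G^{-1}J$ is bounded, injective and self-adjoint for this form. Pontryagin's theorem [15] states that a bounded self-adjoint operator in such a space has a $k$-dimensional invariant subspace on which the form is nonpositive. An eigenvector in that subspace solves (4). For a real eigenvalue, its real or imaginary part will do.

(b) The vector $(|a|,|b|)$ also minimizes the form, so it solves the system. Since $Q>0$, the strong maximum principle makes both of its components positive. Equality of the two forms forces $ab>0$.

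(c) Apply Green's formula to the first row of (4). Since $\nu>\Omega$, the functions $\sqrt r\varphi$ and $\sqrt r\varphi'$ are bounded. Since $a\in H^1$, the boundary term tends to zero along a sequence $r\to\infty$. ∎

*Proof of Theorem 1.* (a) Suppose $\mathcal H_q-\nu_0J\ge0$. An eigenvector with nonreal $\nu$ has $J[\psi]=0$, so $(\mathcal H_q-\nu_0J)[\psi]=0$. Then $\psi$ lies in the kernel of $\mathcal H_q-\nu_0J$. This gives $\nu=\nu_0$, a contradiction.

(b) If the claim fails, there are stable waves with $F_j\to F_*$ and a fixed mode $q\ge1$ that is not definite at any $F_j$. At $F_*$ we have $\mathcal H_q-\nu_*J\ge0$ for some $\nu_*\in[0,\Omega]$.

*Step 1: the limit.* Let $\mathcal E$ be the completion of $H_0^1$ in the norm $\|\psi\|_{\mathcal E}^2=(D_q-\Omega J)[\psi]$. This norm controls $a'$, $a/r$, $b'$ and $b$ in $L^2$. The form $P$ is compact on $\mathcal E$, because $P$ decays exponentially. Moreover,

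$$
(D_q-\nu J)[\psi]\ge\tfrac14\|\psi\|_{\mathcal E}^2\qquad(-\Omega/2\le\nu\le\Omega). \tag{14}
$$

Apply Lemma 4(a) at $F_j$, using points $\nu_{0j}\in[0,\Omega)$ that tend to $\nu_*$. We obtain real eigenpairs $(\nu_j,\psi_j)$ with

$$
P_j[\psi_j]=1,\qquad (D_q-\nu_{0j}J)[\psi_j]\le1 .
$$

Along a subsequence, $\psi_j\rightharpoonup\psi=(a,b)$ in $\mathcal E$, with $P[\psi]=1$. If $\nu_*<\Omega$, the sequence is also bounded in $H_0^1$.

Lower semicontinuity gives $(\mathcal H_q-\nu_*J)[\psi]\le0$. Thus $\psi$ minimizes this form and solves (4) at $\nu_*$. The proof of Lemma 4(b) applies in $\mathcal E$, so we may assume $a,b>0$. Testing the equations against a compactly supported $\chi$ with $\langle\chi,J\psi\rangle\ne0$ shows that $\nu_j\to\nu_*$.

After passing to a subsequence, one of the next two cases holds for all $j$.

*Step 2: the case $\nu_j\le\Omega$.* Minimize $(D_q-\nu_jJ)[\chi]$ subject to $P_j[\chi]=1$, working in $\mathcal E$ if $\nu_j=\Omega$. The minimum $\Lambda_j$ is attained at some $\chi_j$ with nonnegative components. Since the mode is not definite, $\Lambda_j<1$.

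The equations for $\chi_j$ and $\psi_j$ give $(1-\Lambda_j)\langle\chi_j,P_j\psi_j\rangle=0$. By (14), a subsequence of $\chi_j$ converges weakly to some $\chi\ge0$ with $P[\chi]=1$. Hence $\langle\chi,P\psi\rangle=0$. This is impossible, since $\psi$ and all entries of $P$ are positive.

*Step 3: the case $\nu_j>\Omega$.* Now $\nu_*=\Omega$. The functions $\varphi_j$ of Lemma 4(c) converge locally to the solution of $(h_{m+q}-W)\varphi=0$ with the same initial data. The operator $h_{m+q}-W$ is a diagonal entry of $\mathcal H_q-\Omega J$, so it is nonnegative. Sturm's theorem gives $\varphi>0$.

Fix a small $\beta>0$. For large $r$ and $j$, the zeroth-order coefficient in the equation for $\varphi_j$ is at most $\beta^2$ in modulus. Gronwall's inequality for $\varphi_j'^2+\beta^2\varphi_j^2$ then gives $|\varphi_j|\le C e^{\beta r}$, uniformly in large $j$. Therefore $\varphi_jQ_j\to\varphi Q$ in $L^2$. The limit of (13) is $\int\varphi Qb\,r\,dr=0$, although the integrand is positive. This contradiction proves (b).

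(c) The matrix $P$ has constant eigenvectors. Its eigenvalues are $N(U^2)$ and $\frac{d}{dU}[N(U^2)U]$. Under the stated conditions both increase with $U$, for amplitudes up to slightly above $F_*$. By Lemma 1, $\mathcal M$ is nondecreasing in that range, and (b) applies. ∎

## IV. Instability before the turning point

### A. Cubic medium: proof of Theorem 2

*Part (a).* It suffices to consider real $a,b$. Put $f_\pm=(a\pm b)/\sqrt2$. By (12),

$$
\mathcal H_q[\psi]=L_+[f_+]+L_-[f_-]+\int\left[(qf_++2mf_-)^2+(q^2-4m^2)f_-^2\right]\frac{dr}{r}.
$$

In the cubic case $L_-=\frac13L_++\frac23(h_m+\Omega)$. If $\varepsilon\ge5m^2$, the last operator is at least $4m^2/r^2$. Hence, for every $q$,

$$
\mathcal H_q[\psi]\ge L_+[f_+]+\tfrac13L_+[f_-], \tag{15}
$$

and all modes are definite.

*Part (b).* Take $F=F_1$ and $q=m$. The function $w=\sigma U$ vanishes at $R$, so $\psi=(w,4w)$ is admissible. For every $\nu\le\Omega$,

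$$
(\mathcal H_m-\nu J)[\psi]\le17L_+[w]+\int_0^\infty(18V^2-13m^2+15y)\,w^2\,dx. \tag{16}
$$

By (8), $L_+[w]=2\Omega\int\sigma V^2dx=\varepsilon F_1^2$. Integration by parts gives $\int\dot\sigma w^2dx=\frac23\int\sigma\rho w^2dx$. Combining this with (7), we obtain

$$
\int2V^2w^2dx=\int\left(m^2-1+y-\tfrac43\sigma-\tfrac13\sigma^2\right)w^2dx .
$$

Introduce the moments

$$
M_k=F_1^{-2}\int_0^\infty\sigma^kU^2dx,\qquad S_k=V_0^{-2}\int_0^\infty\sigma^kV^2dx .
$$

The right side of (16), divided by $F_1^2$, then equals

$$
\varepsilon(17+24S_2)-\left[(4m^2+9)M_2+12M_3+3M_4\right]. \tag{17}
$$

The Appendix shows that (17) is negative under the hypotheses of (b). So the mode $q=m$ is not definite, and $F_*\le F_1<F_c$.

*Part (c).* Taking $\psi=(0,b)$ shows, for any of the nonlinearities, that the mode $q=m$ is not definite if

$$
\int_0^\infty\left[\dot b^2+(2y-r^2W)b^2\right]dx<0 \tag{18}
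$$

for some compactly supported $b$ with $b(0)=0$. In the cubic case $r^2W=4V^2$.

Let $m=2$ and $RF=\sqrt{3/2}$. By (10), $F<F_c$. By (6), $4V^2\ge6e^{-2x}e^{-2\sqrt y}$. The bounded solution $J_0(\sqrt6e^{-x})$ of $-\ddot b=6e^{-2x}b$ vanishes at some $x>0$, because $\sqrt6$ exceeds the first zero $2.4048\ldots$ of the Bessel function $J_0$. Therefore $-\partial_x^2-6e^{-2x}$ has a compactly supported negative direction. This function satisfies (18) for small $\varepsilon$.

Let $m=1$, and let $T=\frac12|\ln\varepsilon|$ be large. The function

$$
\bar V=(4eT)^{-1/2}\exp\frac{\min(x,T)}{2T}
$$

satisfies $2\bar V^2\le1/(2T)$. Its corner is concave, and $y\ge1$ for $x\ge T$. It follows that $-\ddot{\bar V}+2\dot{\bar V}+y\bar V\ge2\bar V^3$ in the sense of distributions. Thus $\bar U=\bar V/r$ is a supersolution of the differential equation in (3).

Convexity of $U^3$ gives $L_+(\bar U-U_c)\ge0$ at $F_c$. By (9), $RF_c\ge(4eT)^{-1/2}$.

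Now take $RF=4/T$, which lies below this bound. On $[0,T/2]$ we have $y\le e^{-T}$, and (6) gives $4V^2\ge(64-o(1))/T^2$. Since $4\pi^2<64$, the function $\sin(2\pi x/T)$ on this interval, extended by zero, satisfies (18). Hence $F_*/F_c\le8\sqrt{e/T}$.

Finally, each compact part of the cubic lower branch continues to small $s$ by the implicit function theorem. The strict inequalities for the test vectors persist. ∎

### B. Large charge: proof of Theorem 3

*Step 1: the profile.* Consider any sequence of lower-branch waves with $m\to\infty$, $F\ge A/2$ and $\delta_m=\varepsilon/m^2\to\delta\in[0,1/4]$. Put $\zeta=mx$, $v=V/m$ and $\kappa=\sqrt{1+\delta}$. In this subsection primes denote $d/d\zeta$.

By (6), $v'/v$ is locally bounded and less than $1/m$. Integrating the first identity in (7) bounds $\int_0^1v^2d\zeta$. So a subsequence converges in $C^1_{\rm loc}$ to a positive nonincreasing solution of $v''=\kappa^2v-2v^3$. The limit satisfies

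$$
L_+^\infty:=-\partial_\zeta^2+\kappa^2-6v^2\ge0 .
$$

This excludes a nonzero value at infinity. Therefore

$$
v=\kappa\operatorname{sech}(\kappa\zeta+\zeta_0),\qquad \zeta_0\ge0,\qquad F/A\to\operatorname{sech}\zeta_0 .
$$

In particular, $\limsup F_c/A\le1$. By (10) the argument applies to $F=F_1$, where $v'(0)=0$ forces $\zeta_0=0$. Hence $F_c/A\to1$.

We also have $\sigma/m\to\kappa\tanh(\kappa\zeta+\zeta_0)$ locally. For each $\beta>0$, Lemma 2(b) then gives the uniform tail bound

$$
v\le C_\beta e^{-(\kappa-\beta)\zeta} \tag{19}
$$

for all large $m$ in the sequence.

Arguing by contradiction, it remains to find the stated eigenvalue along a subsequence in two cases:

- $\delta=0$ and $\operatorname{sech}\zeta_0\ge0.92$, for (a);
- $\zeta_0=0$, for (b).

*Step 2: a negative direction.* Let $q/m\to p>0$ and $z=\nu R^2/m^2$. Multiplied by $r^2/m^2$, problem (4) converges locally to $\mathcal H^\infty\psi=zJ\psi$, where

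$$
\mathcal H^\infty=-\partial_\zeta^2+\kappa^2+p^2+2pJ-2v^2\begin{pmatrix}2&1\\1&2\end{pmatrix}.
$$

We claim that $\mathcal H^\infty-\delta J$ takes a negative value when $p=1$.

In case (b), take $\psi=(v',4v')$. Since $L_+^\infty v'=0$ and $\int v^2v'^2=\frac25\kappa^2\int v'^2$, the calculation in (16) gives

$$
(\mathcal H^\infty-\delta J)[\psi]=\left(-13+\tfrac{36}5(1+\delta)+15\delta\right)\int v'^2\le-\tfrac14\int v'^2 .
$$

In case (a), take $\psi=(0,b)$. The bounded solution of $-b''=4v^2b$ is $\sum_k c_k\xi^k$, where

$$
\xi=\frac{1-\tanh(\zeta+\zeta_0)}2,\qquad c_0=1,\qquad c_{k+1}=\frac{k(k+1)-4}{(k+1)^2}\,c_k .
$$

Thus $c_1=-4$, $c_2=2$, and $0<c_k\le4/9$ for $k\ge3$. At $\xi=0.3$ the sum is at most $-0.02+\frac49(0.027/0.7)<0$. Since $\tanh\zeta_0<0.4$, the solution has a zero at some $\zeta>0$. This gives a negative direction.

Fix $p\in(1/2,1)$ so close to $1$ that the negative direction survives.

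*Step 3: the limiting eigenvector.* Apply Lemma 4(a) with $\nu_0\in[0,\Omega)$ chosen so that $\nu_0R^2/m^2\to\delta$. Normalize the eigenvectors by $\int v^2|\psi_m|^2d\zeta=1$. They are bounded in $H_0^1(d\zeta)$, because $(1\pm p)^2>0$.

By (19), a subsequence has a nonzero weak limit $\psi$. As in the proof of Theorem 1, the scaled eigenvalues $z_m$ converge to some $z$, and

$$
\mathcal H^\infty\psi=zJ\psi,\qquad(\mathcal H^\infty-\delta J)[\psi]\le0 .
$$

On the other hand, $\mathcal H^\infty-2pJ\ge L_+^\infty+p^2\ge p^2$. Hence $(z-2p)J[\psi]>0$ and $(z-\delta)J[\psi]\le0$. It follows that $z$ is real, $J[\psi]<0$ and $\delta\le z<2p$.

Next,

$$
\mathcal H^\infty-zJ\ge\operatorname{diag}\left(L_+^\infty+p^2,\ -\partial_\zeta^2-6v^2+(1-p)^2\right). \tag{20}
$$

The first entry is strictly positive. On the line, $-\partial^2-6\operatorname{sech}^2$ has exactly one odd bound state. By Dirichlet monotonicity, the second entry therefore has at most one nonpositive eigenvalue.

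So zero is the lowest eigenvalue of $\mathcal H^\infty-zJ$. Step 2 now excludes $z=\delta$. Thus $\operatorname{Re}\nu>\Omega$ for large $m$.

*Step 4: the eigenvalues are not real.* Suppose they are real along a subsequence. We may take $\psi_m$ real, and the argument of Lemma 4(b) gives $b>0$ in the limit. Identity (13) becomes $\int\varphi_mv^2b_m\,d\zeta=0$, where $\varphi_m(0)=0$, $\varphi_m'(0)=1$ and

$$
\varphi_m''=(\ell^2-k^2-4v^2)\varphi_m,\qquad \ell=1+q/m,\qquad k^2=(z_m-\delta_m)e^{2\zeta/m}>0 .
$$

The quantity $E=\varphi_m'^2+(\ell^2+k^2)\varphi_m^2$ satisfies $E'\le(2\ell+4v^2+2/m)E$. Hence $|\varphi_m|\le Ce^{(\ell+1/m)\zeta}$.

Since $1+p<2\kappa$, estimate (19) lets us pass to the limit, and we get $\int\varphi v^2b\,d\zeta=0$. But $\varphi>0$, because the first diagonal entry of $\mathcal H^\infty-zJ$ is positive by (20). This is a contradiction. ∎

### C. Saturable medium: proof of Theorem 4

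We have $N(\infty)=4/s>2\Omega$. Choose $r_1$ and $I_1$, independent of $m$, so that $N(I_1)-2\Omega$ exceeds the lowest Dirichlet eigenvalue of $h_0$ on $(R,r_1)$. Suppose

$$
F\ge\sqrt{I_1}\,(r_1/R)^me^{\sqrt\Omega r_1}.
$$

Then (6) gives $W\ge N(I_1)$ on $(R,r_1)$, so (18) holds. This proves the bound on $F_*$.

For the bound on $F_c$, let $r_2=m\sqrt s/4$, which exceeds $R$ for large $m$. On $(R,r_2)$ we have $r^2N\le m^2/4$, so $\ddot U\ge(m/2)^2U$. Since $\dot U<0$, comparison with a hyperbolic cosine gives

$$
F\ge\tfrac12U(r_2)(r_2/R)^{m/2}.
$$

Suppose $F\le\sqrt{\Omega/48}\,(r_2/R)^{m/2}$. Then $U^2\le\Omega/12$ for $r\ge r_2$. Concavity of $N$ gives

$$
W+Q\le3N\le\min(12/s,\,6U^2).
$$

This is at most $m^2/r^2$ for $r\le r_2$, and at most $\Omega/2$ for $r\ge r_2$. Hence $L_+\ge\Omega/2$. The derivative $\partial_FU$ stays bounded in $H^2$, so the lower branch cannot end in this range of $F$. ∎

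## V. Nonlinear dynamics near the standing wave

The instabilities above are also nonlinear instabilities. Write $u=e^{-i\Omega t}(Ue^{im\theta}+f)$, with $f$ in the space $X=H^2\cap H_0^1$ of the exterior domain. The Dirichlet Laplacian generates a Schrödinger group on $X$. In two dimensions the remaining terms define a smooth map $X\to X$. The time-one map is therefore $C^2$ near $f=0$, and for an unstable wave its derivative has spectral radius greater than one.

By [16, Theorem 5.1.5], the fixed point $0$ of a continuous map $f\mapsto Mf+O(\|f\|^2)$ in a Banach space is unstable whenever the bounded linear operator $M$ has spectral radius greater than one. Thus, at a constant drive below $F_c$, there are arbitrarily small perturbations that leave a fixed $H^2$ neighbourhood of the wave.

Conversely, in the cubic model with $\Omega R^2\ge5m^2$, the whole lower branch is nonlinearly stable. The functional

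$$
\int\left(|\nabla u|^2+\Omega|u|^2-|u|^4\right)
$$

is conserved, because the boundary value of $e^{i\Omega t}u$ does not depend on time. By (15), its second variation is coercive in $L^2$ uniformly in $q$, and hence coercive in $H_0^1$. The remainder is $O(\|f\|_{H^1}^3)$ for small $f$. Perturbations in $X$ that start small in $H^1$ therefore stay small in $H^1$ for as long as the solution exists.

## VI. Conclusions

A vortex drive on the rim of a hole has two critical amplitudes. The turning point $F_c$ limits the existence of the evanescent branch. The amplitude $F_*$ obtained from (5) marks its first loss of stability. In a cubic medium with $|m|\ge3$, the two coincide for $R\ge\sqrt5|m|/\sqrt\Omega$ and differ for $R\le(|m|-1)/(4\sqrt\Omega)$. The turning-point criterion of [7] thus gives the stability threshold for large holes, but it can overestimate that threshold by an unbounded factor for small ones.

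Three questions remain open. Outside the range of Theorem 3, we have not shown that the instability persists from $F_*$ all the way to $F_c$. We have no lower bound on the growth rate, so a ramp of finite duration, or a computation on a truncated domain, need not reveal it. Finally, we have not determined whether its nonlinear stage produces pearls or a weaker continuous emission.

## Appendix: Negativity of (17)

Let $n=m-1\ge2$, $\varepsilon\le n^2/16$ and $F=F_1$.

### 1. The positive term

On $[0,n]$,

$$
g(\sigma)=(n-\sigma)\left(n-1+(1+1/n)\sigma\right)\ge\tfrac12(n^2-\sigma^2).
$$

By (10), $\sigma\ge n\tanh(nx/2)$. Therefore $V^2/V_0^2\le\operatorname{sech}^4(nx/2)\le\operatorname{sech}^4x$. Since $\int_0^\infty e^{2x}\operatorname{sech}^4x\,dx=7/3$, integration by parts gives

$$
V_0^{-2}\int y\sigma V^2dx=\frac\varepsilon2+V_0^{-2}\int yV^2dx\le\frac{17}6\varepsilon .
$$

Multiply (11) by $\sigma V^2/V_0^2$ and integrate. Using $S_1=1/2$ and $\int\sigma V^4dx=V_0^4/4$, we find

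$$
S_3\le\frac{n^2}3+\frac{17}6\varepsilon\le\frac{49}{96}n^2 .
$$

The Cauchy–Schwarz inequality $S_2^2\le S_1S_3$ gives $24S_2\le7\sqrt3\,n$. Hence

$$
\varepsilon(17+24S_2)\le\frac{n^2}{16}\left(17+7\sqrt3\,n\right). \tag{A1}
$$

### 2. The negative term

We have $M_0+M_1=1/2$. Multiply $\dot\sigma\ge g(\sigma)$ by $U^2$ and by $\sigma U^2$, and integrate by parts using $\sigma(0)=0$. This gives

$$
(3+1/n)M_2\ge n(n-1)M_0,\qquad(2+1/n)M_3\ge n(n-1)M_1+M_2. \tag{A2}
$$

Let $\mu^2=M_2/M_0$, so that $\mu^2\ge n^2(n-1)/(3n+1)$. Log-convexity of the moments gives $M_1\le\mu M_0$, and then

$$
M_2\ge\frac{\mu^2}{2(1+\mu)},\qquad M_3\ge\mu M_2,\qquad M_4\ge\mu^2M_2. \tag{A3}
$$

Let $B$ denote the square bracket in (17).

For $n\ge3$, we have $\mu\ge n/\sqrt5>4n/9$. By (A3),

$$
B\ge\frac{8n^2(4n^2+13n+13)}{81+36n}.
$$

This exceeds the right side of (A1). Indeed, $7\sqrt3<12.2$ and

$$
128(4n^2+13n+13)>439.2n^2+1600.2n+1377=(81+36n)(17+12.2n).
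$$

For $n=2$, (A2) gives $M_0\le\frac74M_2$ and

$$
\tfrac52M_3\ge1-2M_0+M_2\ge1-\tfrac52M_2 .
$$

Thus $M_2+M_3\ge2/5$. Also $\mu^2\ge4/7$, so $M_2>0.162$ by (A3). Consequently

$$
B=45M_2+12M_3+3M_4\ge\tfrac{24}5+\left(33+\tfrac{12}7\right)M_2>10.42 .
$$

The right side of (A1) equals $(17+14\sqrt3)/4<10.32$. So (17) is negative in all cases. ∎
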